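\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,array}
\usepackage[hmargin=1.05in,vmargin=0.96in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Permutation binomials $X^r(X^{2(q-1)}+a)$]
{A shorter proof of the classification of the permutation binomials
$X^r(X^{2(q-1)}+a)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tang and Fan recently found all permutation polynomials of $\F_{q^e}$ of
the form $X^r(X^{2(q-1)}+a)$. We give a shorter proof of their
classification. Over $\F_{q^2}$, the power sums are values of one family
of polynomials, and a reflection formula for this family replaces four
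separate digit inductions by one short induction. In even degree at
least four, a tiling of the circle by arcs forces a congruence on $r$. A
collision then comes from Weil's bound or, in degree six, from a pencil
of binary cubics.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix a prime power $q$ and integers $e,r\ge1$. This paper is about the
question of when
\[
 F_{r,a}(X):=X^r\bigl(X^{2(q-1)}+a\bigr),\qquad a\in\F_{q^e},
\]
induces a bijection of $\F_{q^e}$. For the binomials $X^r(X^{q-1}+a)$,
the answer was conjectured by Masuda, Rubio and Santiago \cite{MRS22} and
proved by Fan \cite{Fan26} and by Ni, Pang, Yu and Yuan \cite{NPYY26}. A
power substitution transfers that answer to $F_{r,a}$, except when $q$ is
odd and $e$ is even. For $e=2$, Zieve treated $a^{q+1}=1$, Hou treated
$r=1$, and Lappano treated $r=3$. These results are collected in
\cite{Hou16}, which also proves a finiteness theorem for each fixed
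$r>3$. The full answer is due to Tang and Fan \cite{TF26}, and we know of
no proof other than theirs. Our purpose is to give a simpler one.

\subsection{Main results}
Put $\ell_n:=(q^n-1)/(q-1)$, and let $[x]_N\in\{0,\dots,N-1\}$ be the
residue of $x$ modulo $N$. The following are Theorems~1.1--1.3 of
\cite{TF26}.

\begin{theorem}\label{thm:higher}
If $q$ is odd, $e\ge4$ is even and $a\ne0$, then $F_{r,a}$ is not a
permutation of $\F_{q^e}$.
\end{theorem}

\begin{theorem}\label{thm:quadratic}
For odd $q$ and $a\in\F_{q^2}^\times$, write $h:=(q+1)/2$, $s:=(-a)^h$
and $j:=[r-2]_h$. The binomial $F_{r,a}$ is a permutation of $\F_{q^2}$
exactly when $\gcd(r,q-1)=1$ and either
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $s=-1$ and $r-2$ is prime to $q+1$, or
\item $s^2\ne1$ and some row of Table~\ref{tab:quadratic} holds.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
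\caption{The permutations of $\F_{q^2}$ with $s^2\ne1$.}
\label{tab:quadratic}
\begin{tabular}{@{}clll@{}}
\toprule
Row & $q$ & $j$ & $s$\\
\midrule
1 & odd & $h-1$ & $s=3$\\
2 & odd & $0$ & $s^2=-1$\\
3 & odd & $1$ & $3s=1$\\
4 & $1\bmod4$ & $(h-1)/2$ & $s^2-2s+5=0$\\
5 & $1\bmod4$ & $(h+1)/2$ & $5s^2-2s+1=0$\\
6 & $11$ & $3$ & $s\in\{2,6\}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:classification}
For any prime power $q$, the polynomial $F_{r,a}$ is a permutation of
$\F_{q^e}$ in the following cases and in no others:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $a=0$ and $\gcd(r+2(q-1),q^e-1)=1$;
\item $e=1$, $a\notin\{0,-1\}$ and $\gcd(r,q-1)=1$;
\item $a\ne0$, $e\ge2$, $q$ is even or $e$ is odd, $\gcd(r,q-1)=1$,
$(-a)^{\ell_e}\ne1$, and $r\ell_u\equiv2\pmod{\ell_e}$ for some
$1\le u<e$ prime to $e$;
\item $a\ne0$, $e=2$, $q$ is odd, and $(q,r,a)$ is as in
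Theorem~\ref{thm:quadratic}.
\end{enumerate}
\end{theorem}

\subsection{Ideas of the proofs}
We keep the outline of \cite{TF26} and replace its three longest steps:
the determination of $j$, the exponent congruence in higher degree, and
the count that produces a collision.

\emph{The quadratic case.} Hou's formula for the power sums
\cite[Proposition~3.1]{Hou16} gives an identity $(E_n)$ for each even
$n<q$. We write it in terms of Meixner polynomials $\varphi_d$ with a
$p$-adic argument, so that the size of $j$ enters only through
$\lfloor nj/(q+1)\rfloor$. The identities with $n\le8$ leave, up to a
symmetry, two values of interest: $s=1/3$ and $s=1+2\sqrt{-1}$. This step
is \cite[Proposition~3.4]{TF26}, recomputed in our notation.

To find $j$, Tang and Fan use five auxiliary lemmas and four inductions,
chosen according to $s$ and the characteristic $p$. We use a reflection
formula for $\varphi_d$, which is a form of Euler's hypergeometric
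transformation modulo $p$. For a power $P$ of $p$, it turns $(E_{P-1})$
into a linear equation and $(E_{P-3})$ into a cubic one. These two
equations bound $j$ for both coefficients and all odd $p$ at once
(Lemma~\ref{lem:defect}). It then remains to examine a single digit, the
first at which $j$ differs from its expected value. Power sums of order
near $P$ were used in \cite[Section~6]{Hou16} and throughout
\cite[Section~4]{TF26}; the pair $P-1$, $P-3$ appears in the case treated
in \cite[Lemma~4.8]{TF26}.

\emph{Even degree at least four.} The main case is $e=2u$ with $u$ odd,
where one first needs a congruence $r\ell_t\equiv2\pmod{\ell_u}$. In
\cite{TF26} it is obtained by showing that certain digits are binary,
palindromic, and finally those of a Christoffel word. Starting from the
same power sums, we show directly that $u$ arcs tile a circle
(Lemma~\ref{lem:arcs}); the congruence says that two of them are
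adjacent. For the collision, Weil's bound and a pigeonhole argument take
the place of the Euler product and transfer matrix of \cite{TF26}.

Two substantial results are quoted. One is Weil's bound for Dirichlet
characters of a polynomial ring, which \cite{TF26} does not use. The other
is the classification for $X^r(X^{q-1}+a)$. As in \cite{TF26}, it is used
only for case~(3) of Theorem~\ref{thm:classification}, and
Theorems~\ref{thm:higher} and~\ref{thm:quadratic} do not depend on it.

\subsection{Organization}
Section~\ref{sec:prelim} recalls the standard reductions.
Sections~\ref{sec:quadI} and~\ref{sec:quadII} prove
Theorem~\ref{thm:quadratic}. Theorem~\ref{thm:higher} is proved in
Section~\ref{sec:higher}, and Theorem~\ref{thm:classification} in
Section~\ref{sec:complete}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:complete}, $q$ is a power of an odd prime $p$, $e$
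is even, and $a\ne0$. We write $\mu_n$ for the group of $n$-th roots of
unity, and
\[
 F:=F_{r,a},\qquad h:=\frac{q+1}2,\qquad D:=2(q-1),\qquad
 \lambda:=\frac{q^e-1}{D},\qquad s:=(-a)^\lambda .
\]
The first lemma combines Lemmas~2.1 and~2.2 of \cite{TF26}.

\begin{lemma}\label{lem:basic}
The binomial $F$ permutes $\F_{q^e}$ if and only if $\gcd(r,q-1)=1$ and
$H(y):=y^r(y+a)^D$ permutes $\mu_\lambda$. This property depends on $a$
only through $s$. When it holds, $s\in\F_q\setminus\{0,1\}$ and $a$ is a
square in $\F_{q^e}$.
\end{lemma}
\begin{proof}
The criterion follows from $F(x)^D=H(x^D)$ and $F(\zeta x)=\zeta^rF(x)$
for $\zeta\in\mu_D$. Scaling $X$ multiplies $a$ by an arbitrary $D$-th
power, so only $s$ matters. Let $F$ be a permutation. Then $s\ne1$, since
$H$ has no zero in $\mu_\lambda$. As $r$ is odd, multiplying the values
$H(y)$ over $\mu_\lambda$ gives $(s-1)^D=1$. Also $s^D=1$. Hence
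$(s^q-1)^2=(s-1)^2$ and $s^{2q}=s^2$, and subtraction gives $s^q=s$.
Finally, $a^{(q^e-1)/2}=s^{q-1}=1$.
\end{proof}

If $F$ is a permutation, then $\sum_xF(x)^m=0$ for $0<m<q^e-1$. For
$m=(q-1)B$ with $1\le B<\ell_e$, the binomial theorem turns this into
\begin{equation}\label{eq:hermite}
 \sum_{rB+2i\equiv0\ (\mathrm{mod}\ \ell_e)}\binom mi a^{-i}=0.
\end{equation}
We evaluate such sums by Lucas' theorem: modulo $p$, a binomial
coefficient is the product of the binomial coefficients of the base-$p$
digits.

\section{The quadratic case: the power sums and the coefficient}
\label{sec:quadI}

In Sections~\ref{sec:quadI} and~\ref{sec:quadII} we take $e=2$. Then
$\lambda=h$, $s^2=a^{q+1}$, and on $\mu_h$
\[
 H(y)=y^jM(y)^2,\qquad M(y):=\frac{1+a^qy}{y+a}.
\]
If $s=-1$, then $M$ is constant, so $H$ is bijective exactly when
$\gcd(j,h)=1$. For odd $r$ this is condition~(i) of
Theorem~\ref{thm:quadratic}. As $s=1$ never gives a permutation, we assume
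$s^2\ne1$ in the rest of these two sections.

For $x\ne0$ and $r'\equiv-r-D\pmod{q^2-1}$ we have
$F_{r,a}(1/x)=aF_{r',1/a}(x)$. The problem is therefore invariant under
\begin{equation}\label{eq:reciprocity}
 (j,s)\longmapsto([-j]_h,1/s).
\end{equation}
This map exchanges rows 1 and 3 of Table~\ref{tab:quadratic}, exchanges
rows 4 and 5, and preserves rows 2 and 6.

\subsection{One family of identities}
Put $\gamma:=s^2/(s^2-1)$. For $d\ge0$ and rational numbers $x,y$ with
denominators prime to $p$, define elements of $\F_{q^2}$ by
\begin{gather*}
 \varphi_d(x):=[T^d]\,(1+T)^x(1+\gamma T)^d
   =\sum_{t=0}^d\binom dt\binom xt\gamma^{d-t},\\
 \Psi_d(y,\sigma):=\varphi_d\Bigl(\frac{y-1}2\Bigr)
   +\sigma\,\varphi_d\Bigl(\frac y2\Bigr)\qquad(\sigma\in\F_{q^2}).
\end{gather*}
Since $\varphi_1(x)=x+\gamma$, for $\sigma\ne-1$ we have
\begin{equation}\label{eq:linear}
 \Psi_1(y,\sigma)=0\iff y=\frac1{1+\sigma}-2\gamma\quad\text{in }\F_{q^2}.
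\end{equation}
If $P$ is a power of $p$ and $d,x\in\{0,\dots,P-1\}$, Lucas' theorem gives
\begin{equation}\label{eq:lucas}
 \varphi_{d+Pd'}(x+Px')=\varphi_d(x)\,\varphi_{d'}(x')^P .
\end{equation}
In particular, for $d<P$ the function $\varphi_d$ depends only on its
argument modulo $P$.

For even $n$ with $0<n<q$, put
\[
 b_n:=\left\lfloor\frac{nj}{q+1}\right\rfloor,\qquad y_n:=nj-b_n-1 .
\]
Call $n$ \emph{degenerate} if $q+1$ divides $nj$. In that case
$y_n\equiv-1\pmod q$.

\begin{lemma}\label{lem:identities}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Let $P$ be a power of $p$ and $0\le d<P$. There is a constant
$C\ne0$ such that, for all $x$,
\begin{equation}\label{eq:reflection}
 \varphi_{P-1-d}(x)=C\,s^{-2[x]_P}\,\varphi_d(-1-x).
\end{equation}
\item Let $F$ be a permutation and let $n$ be even, $0<n<q$. If $n$ is
degenerate, then $\varphi_{n-1}(-1/2)=0$. Otherwise
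\begin{equation*}
 \Psi_{n-1}(y_n,s)=0.\tag{$E_n$}
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
For $-d\le k<P$ we have $\binom{P-1-d}k=(-1)^k\binom{k+d}d$ in $\F_p$.
Hence, for integers $0\le x<P$,
\begin{equation}\label{eq:double}
 \sum_{k-l=x-d}\binom dl\binom{P-1-d}k s^{2l}
 =(-1)^{x-d}\sum_l\binom dl\binom{x+l}d(-s^2)^l
 =(-1)^x(s^2-1)^d\varphi_d(x).
\end{equation}
Replacing $(d,x)$ by $(P-1-d,P-1-x)$ exchanges the roles of $k$ and $l$,
and so multiplies the left side by $s^{2(x-d)}$. This proves~(1).

For~(2), put $d=n-1$ and use \eqref{eq:hermite} with $B=n$, so that
$m=qd+(q-1-d)$. Write $m-i=ql+k$ with $0\le k<q$, and let $x=k-l+d$. The
congruence on $i$ becomes $x\equiv nj/2-1\pmod h$, and
$a^{m-i}=s^{2l}a^{x-d}$. By Lucas' theorem and \eqref{eq:double} with
$P=q$, the sum of $(-a)^x\varphi_d(x)$ over all such $x$ in $[0,q-1]$
vanishes. These $x$ are $x_0:=nj/2-b_nh-1$ and $x_0+h$, except that
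$x_0=-1$ is omitted when $n$ is degenerate. Modulo $q$ they are
$(y_n-1)/2$ and $y_n/2$.
\end{proof}

The case $n=2$ shows that a permutation satisfies
\begin{equation}\label{eq:first}
 s^2=-1\quad\text{if }j=0,\qquad\qquad
 (2j+1)s^2-s-2j+2=0\quad\text{if }j\ne0.
\end{equation}

\subsection{Sufficiency}
The character argument of \cite[Proposition~3.5]{TF26}, given there for
rows 4 and 5, can be arranged to cover the whole table.

\begin{proposition}\label{prop:sufficient}
If $\gcd(r,q-1)=1$ and a row of Table~\ref{tab:quadratic} holds, then $F$
permutes $\F_{q^2}$.
\end{proposition}
\begin{proof}
By \eqref{eq:reciprocity} we need only rows 2, 3, 4, and row 6 with $s=2$.
In rows 2 and 4 the number $h$ is odd (in row 2 because $h$ divides the
odd number $r-2$). So $s\in\F_q$ in every case. Let $\chi$ be the
quadratic character of $\F_q$. For $v\in\mu_{q+1}\setminus\{-1\}$ we have
$(v+1)^2/v\in\F_q$ and $\chi((v+1)^2/v)=v^h$, because $(v+1)^{q-1}=1/v$.

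Suppose that $H(y)=H(\tau^2y)$ with $y\in\mu_h$ and
$\tau\in\mu_{q+1}\setminus\{\pm1\}$. The sign of $\tau$ is at our
disposal. As $M$ permutes $\mu_{q+1}$, the ratio $w:=M(y)/M(\tau^2y)$ lies
in $\mu_{q+1}\setminus\{1\}$, and $w^2=\tau^{2j}$. Put
$v:=a^q\tau y/s\in\mu_{q+1}$. Clearing denominators in the definition of
$w$ gives
\[
 \Xi:=\frac{s(v+1)^2}v=\frac{w(1-s\tau)^2-(\tau-s)^2}{\tau(1-w)}.
\]
Since $v^h=(-\tau)^h\chi(s)$, it follows that
\begin{equation}\label{eq:character}
 \chi(\Xi)=(-\tau)^h\quad\text{if }\Xi\ne0,\qquad\qquad
 \chi(s)=\tau^h\quad\text{if }\Xi=0.
\end{equation}
We contradict this in each row.

\emph{Row 2.} Here $w=-1$ and $\Xi=2s$ for both signs of $\tau$, whereas
$(-\tau)^h$ depends on the sign.

\emph{Row 3.} Choose $\tau=-w$. Then $\Xi=-(\tau+1)^2/(9\tau)$, so
$\chi(\Xi)=\chi(-1)\tau^h=-(-\tau)^h$.

\emph{Row 4.} Choose $\tau$ with $\tau^h=1$, so that $\tau=w^{-2}$. With
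$t=w+1/w\in\F_q$ we get
\[
 \Xi=-\bigl(t^2+(1-s^2)t-(1+s)^2\bigr)=-(t+3-s)^2 .
\]
As $\chi(-1)=1$, \eqref{eq:character} forces $t=s-3$ and $\chi(s)=1$. Then
$(w-1/w)^2=t^2-4=-4s$ is a nonzero square in $\F_q$. This is impossible,
because $(w-1/w)^q=-(w-1/w)$.

\emph{Row 6.} Choose $\tau$ with $w=-\tau^3$ and put $t=\tau+1/\tau$. Then
$t$ is one of $0,-1,-5,5$, and $\Xi=(4t^2-8t+1)/(1-t)$ equals $1,1,7,4$
respectively. Changing the sign of $\tau$ replaces $\Xi$ by $8-\Xi$ and
preserves $(-\tau)^6$. Since $\chi(1)\ne\chi(7)$, only $t=5$ is left.
There $\tau^6=-1\ne\chi(4)$.
\end{proof}

\subsection{The possible coefficients}

\begin{proposition}\label{prop:coefficient}
Let $F$ be a permutation. If $j=h/2$, then row~6 holds. If $0<j<h/2$, then
$3s=1$ or $s^2-2s+5=0$.
\end{proposition}
\begin{proof}
\emph{The residue $j=h/2$.} Here $j=1/4$ in $\F_p$, and \eqref{eq:first}
gives $p\ne3$ and $s+1/s=2/3$. Thus $\gamma(\gamma-1)=-9/32$ and
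$(2\gamma-1)^2=-1/8\ne0$. As $n=4$ is degenerate,
\[
 0=16\,\varphi_3(-1/2)=(2\gamma-1)(8\gamma^2-8\gamma+5)
  =\tfrac{11}4(2\gamma-1).
\]
So $p=11$ and $s\in\{2,6\}$. If $q>11$, then $n=12$ is degenerate too,
although $\varphi_{11}(-1/2)=(\gamma-1/2)^{11}\ne0$ by \eqref{eq:lucas}.
Hence $q=11$.

From now on $0<j<h/2$, so $(E_4)$ holds with $y_4=4j-1$.

\emph{Characteristic three.} By \eqref{eq:first}, either $s^2-2s+5=0$, or
$j=3v$ and $s^2=s+1$. In the second case $\gamma=s\notin\F_3$, and
\eqref{eq:lucas} turns $(E_4)$ into $(2v-1)+2vs=0$, which is impossible.

\emph{Characteristic at least five.} Eliminating $j$ by \eqref{eq:first}
gives
\[
 0=\Psi_3(4j-1,s)=-\frac{s(3s-1)(s^2-2s+5)(s^2+2s-1)}{48(s-1)^3(s+1)^2}.
\]
Suppose that the last factor vanishes, so that $\rho:=s+1$ has $\rho^2=2$.
Then $\gamma=(1-\rho)/2$ and $j=3\rho/4$ in $\F_{q^2}$. Thus
$\rho\in\F_p$ and $p\ge7$. Reduction by $\rho^2=2$ gives\footnote{These
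values are quickly checked by hand with the Meixner recurrence
$(d+1)\varphi_{d+1}=(x+\gamma+d(2\gamma-1))\varphi_d
-d\gamma(\gamma-1)\varphi_{d-1}$, in which now $2\gamma-1=-\rho$ and
$\gamma(\gamma-1)=1/4$.}
\begin{gather*}
 \Psi_5(6j-1,s)=\frac3{2560},\qquad
 \Psi_5(6j-2,s)=\frac{3(162-245\rho)}{5120},\\
 \Psi_7(8j-2,s)=\frac{17(51\rho-38)}{10240}\quad(p>7).
\end{gather*}
The first value excludes $6j<q+1$. If $6j=q+1$, then $9\rho=2$, so
$p=79\equiv1\pmod3$, contrary to $3\mid q+1$. Hence $6j>q+1$, and $(E_6)$
holds with $b_6=1$. Now $p$ divides
$2\cdot245^2-162^2=2\cdot17\cdot31\cdot89$, and $(E_8)$ holds with
$b_8=1$. Since $2\cdot51^2-38^2=2\cdot1879$ is prime to $31$ and $89$, we
get $p=17$. Then $\rho=11$ and $s=10$, which is a root of $s^2-2s+5$.
\end{proof}

\section{The quadratic case: the exponent}\label{sec:quadII}

Assume that $F$ is a permutation and that $0<j<h/2$. By
Proposition~\ref{prop:coefficient} we are in one of two cases, where $i$
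denotes a square root of $-1$:
\[
\begin{array}{l|ccccc}
 &s&8\gamma&j_0&\eta&\beta_n\\ \hline
 \text{Case I }(p\ge5)&1/3&-1&1&j/(q+1)&b_n\\
 \text{Case II}&1+2i&7-i&-1/4&1/4-j/(q+1)&\lceil n/4\rceil-1-b_n
\end{array}
\]
The last three columns are definitions. Equation~\eqref{eq:first} says
that $j\equiv j_0\pmod p$. We have $0<\eta<1/4$, and $\beta_n$ is the
distance from $b_n$ to the value it has in row~3 or row~4. Explicitly,
\begin{equation}\label{eq:beta}
 \beta_n=\begin{cases}
  \lfloor n\eta\rfloor&\text{in Case I},\\
  \lceil n\eta-1\rceil&\text{in Case II, if }n\equiv0\pmod4,\\
  \lceil n\eta-1/2\rceil&\text{in Case II, if }n\equiv2\pmod4.
 \end{cases}
\end{equation}
In particular $0\le\beta_n<n/4$.

\subsection{Power sums just below a power of $p$}

\begin{lemma}\label{lem:defect}
Let $P$ be a power of $p$ with $1<P\le q$ and $j\equiv j_0\pmod P$. Then
$\beta_{P-1}=0$. In Case~II with $p\equiv1\pmod4$, also $\beta_{P-3}=0$.
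\end{lemma}
\begin{proof}
Let $n=P-d>0$ with $d\in\{1,3\}$, and put
$z:=[-1-y_n]_P=[b_n-nj_0]_P$. If $z\ne0$, then $n$ is not degenerate, and
the reflection formula \eqref{eq:reflection} turns $(E_n)$ into
\begin{equation}\label{eq:reflected}
 \Psi_d(z,\sigma)=0,\qquad
 \sigma=\begin{cases}s^{P}&\text{if $z$ is odd},\\
                     s^{-P}&\text{if $z$ is even}.\end{cases}
\end{equation}
The values of $z$ listed below lie in $[1,P-1]$ because
$0\le\beta_n<n/4$.

Write $\beta=\beta_{P-1}$ and argue by induction on $P$. We have
$\beta\le p+1$. This is clear for $P=p$. For $P>p$, the induction
hypothesis gives $(P/p-1)\eta\le1$, and so $(P-1)\eta\le p+1$.

\emph{The linear equation.} For $d=1$, formula \eqref{eq:linear} gives the
value that \eqref{eq:reflected} requires of $z$ in $\F_{q^2}$:
\[
\begin{array}{l|c|cc}
 &z&\beta\text{ even}&\beta\text{ odd}\\ \hline
 \text{I}&1+\beta&1&1/2\\
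 \text{II},\ P\equiv1\ (\mathrm{mod}\ 4)&(P-3)/2-\beta&-3/2&-1+i/2\\
 \text{II},\ P\equiv3\ (\mathrm{mod}\ 4)&P-1-\beta&-1&-3/2+i/2
\end{array}
\]
If $\beta$ is even, then $p\mid\beta$, and hence $\beta=0$. If $\beta$ is
odd, then $\beta\equiv-1/2\pmod p$ in Case~I. In Case~II an odd $\beta$
requires $i\in\F_p$, so that $p\equiv1\pmod4$ and
$\beta\equiv-(1+i)/2\pmod p$. This finishes Case~II when
$p\equiv3\pmod4$.

\emph{The cubic equation.} In the remaining cases $p\ge5$, and we take
$d=3$. Put $\beta'=\beta_{P-3}$, and note that
$b_{P-1}-b_{P-3}\in\{0,1\}$. In Case~I we have $z=3+\beta'$ and
$\beta'\in\{\beta,\beta-1\}$. In Case~II we have $z=P-2-\beta'$ and
$\beta'\in\{\beta,\beta+1\}$. So the lemma can fail in five ways:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lcc|cc|cc|c}
 &\beta&\beta'&z\bmod p&\sigma&8^3\varphi_3(\frac{z-1}2)
   &8^3\varphi_3(\frac z2)&8^3\Psi_3(z,\sigma)\\ \hline
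 \text{I}&\text{odd}&\beta&5/2&3&55&-21&-8\\
 \text{I}&\text{odd}&\beta-1&3/2&1/3&51&55&\frac{16}3\cdot13\\
 \text{II}&\text{odd}&\beta&(i-3)/2&1/s&-14+\frac{34}3i
   &42+\frac{82}3i&\frac{16}3\\
 \text{II}&\text{odd}&\beta+1&(i-5)/2&s&-22-\frac{62}3i
   &-14+\frac{34}3i&\frac{16}3s(3i-5)\\
 \text{II}&0&1&-3&1/s&2-50i&-6-2i&-48i
\end{array}
\]
The last entry can vanish only in the second row, with $p=13$ and
$\beta\equiv6$, or in the fourth, with $p=17$, $i=13$ and
$\beta\equiv10$. Neither is possible for an odd $\beta\le p+1$.
\end{proof}

\subsection{The first differing digit}
We now let $P$ be the largest power of $p$ dividing $j-j_0$, and write
\[
 j=j_0+\delta P,\qquad\delta\not\equiv0\pmod p .
\]
For $n\le pP$, the identity $(E_n)$ depends only on $y_n$ modulo $pP$, and
we expand it by \eqref{eq:lucas}. Except where we say otherwise,
$y_n\not\equiv-1\pmod P$ for the $n$ used below, so these $n$ are not
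degenerate.

\begin{proposition}\label{prop:caseI}
In Case~I, either $j=1$, or $p=5$ and $j\equiv6\pmod{25}$.
\end{proposition}
\begin{proof}
Let $j\ne1$, so that $P$ is defined and $pP\le q$. By
Lemma~\ref{lem:defect}, $(P-1)\eta<1$. Hence $b_n\le1$ for $n\le2P-2$.

Take $n=P+1$, for which $y_n\equiv-b_n+(1+\delta)P$. If $n$ is degenerate,
then $b_n=1$ and $0=\varphi_P(-1/2)=-5/8$, so $p=5$. Otherwise $(E_n)$
reads $\Psi_1(1+\delta-b_n,s)=0$, that is, $\delta\equiv b_n\pmod p$. In
either event $b_{P+1}=1$, and $p=5$ or $\delta\equiv1\pmod p$.

Next take $n=P+3$. Then $b_n=1$ and $y_n\equiv1+(1+3\delta)P$, so
\[
 0=\varphi_2(0)\,\varphi_1\Bigl(\frac{1+3\delta}2\Bigr)
  +\frac13\,\varphi_2\Bigl(\frac12\Bigr)\varphi_1\Bigl(\frac{3\delta}2\Bigr)
  =\frac{1-6\delta}{64}.
\]
Therefore both $p=5$ and $\delta\equiv1\pmod5$. If $P=5$, we are done.

If $P\ge25$, take $n=P+7$, so that $b_n=1$ and $y_n\equiv5+8P$. The
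nonzero base-$5$ digits of $n-1$ are three ones. In those positions
$(y_n-1)/2$ has digits $2,0,4$ and $y_n/2$ has digits $0,3,1$. Since
$\varphi_1(x)=x-2$, exactly one of the two terms of $(E_n)$ vanishes, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:caseII}
In Case~II, assume that $j\equiv6\pmod{25}$ if $p=5$. Then $4j+1=q$.
\end{proposition}
\begin{proof}
We have $P\le4j+1\le q$, so it suffices to refute $pP\le q$. For $4\mid n$
we have $y_n=-n/2+\beta_n+n\delta P$.

\emph{Primes $p\equiv1\pmod4$.} Here $P\ge13$, by the assumption for
$p=5$. Lemma~\ref{lem:defect} gives $(P-3)\eta\le1/2$, so $(P+3)\eta\le1$
and $\beta_{P+3}=0$. Thus $y_{P+3}\equiv-(P+3)/2+3\delta P$, and
$(E_{P+3})$ reads
\[
 \varphi_2\Bigl(-\frac54\Bigr)\varphi_1\Bigl(\frac{3\delta-1}2\Bigr)
 +s\,\varphi_2\Bigl(-\frac34\Bigr)\varphi_1\Bigl(\frac{3\delta-2}2\Bigr)=0.
\]
The two values of $64\varphi_2$ are $-2+6i$ and $6-2i$, and the left side
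equals $3s\delta/16\ne0$.

\emph{Primes $p\equiv3\pmod4$.} Take $n=2P-2$ and $\beta=\beta_n$. By
Lemma~\ref{lem:defect} and \eqref{eq:beta}, either $\beta=0$, or $\beta=1$
and $P\equiv1\pmod4$. We have $y_n\equiv1+\beta-(1+2\delta)P$. Apply
\eqref{eq:lucas} to $n-1=(P-3)+P$, and \eqref{eq:reflection} to
$\varphi_{P-3}$. Then $(E_n)$ becomes $A_\beta+A_{\beta+1}=0$, where
\begin{gather*}
 A_0=\varphi_2(-1)\,\varphi_1(-\tfrac12-\delta)^P,\qquad
 A_1=s^{-P}\varphi_2(-\tfrac32)\,\varphi_1(-1-\delta)^P,\\
 A_2=\varphi_2(-2)\,\varphi_1(-\tfrac12-\delta)^P .
\end{gather*}
The three values of $64\varphi_2$ are $2i$, $10i$ and $16+18i$, and
$5/s=1-2i$. Hence
\[
 16(A_0+A_1)=-i(1-i)^P\delta\ne0 .
\]
If $P\equiv1\pmod4$, then $16(A_1+A_2)=(2-5\delta)+(1-5\delta)i$, which is
nonzero because $i\notin\F_p$.
\end{proof}

\subsection{Proof of the quadratic theorem}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
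The case $s^2=1$ was settled at the start of Section~\ref{sec:quadI}, and
Proposition~\ref{prop:sufficient} gives the sufficiency of~(ii). Let $F$
be a permutation with $s^2\ne1$. Then $\gcd(r,q-1)=1$, and by
\eqref{eq:reciprocity} we may assume $j\le h/2$. For $j=0$,
\eqref{eq:first} gives row~2. For $j=h/2$,
Proposition~\ref{prop:coefficient} gives row~6. Otherwise
Propositions~\ref{prop:caseI} and~\ref{prop:caseII} give row~3 or row~4.
When $p=5$, Cases~I and~II both mean $s=2$, and we apply the two
propositions in turn.
\end{proof}

\section{Even degrees at least four}\label{sec:higher}

In this section $e=2u\ge4$, and we write
\[
 Q:=q^u,\qquad E:=\ell_u,\qquad K:=\F_Q,\qquad L:=\F_{Q^2},
\]
so that $\lambda=E(Q+1)/2$. We assume that $F$ permutes $L$ and derive a
contradiction.

\subsection{The subfield and degree four}
The reductions in this subsection follow
\cite[Sections~5.1 and~5.2]{TF26}.

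\begin{lemma}\label{lem:subfield}
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item If $Q\equiv1\pmod4$, then $a$ can be replaced by an element of
$K^\times$ with the same $s$. After this change $F$ permutes both $L$ and
$K$.
\item If $m=(q-1)B$ and $0<m<(Q+1)/2$, then
\begin{equation}\label{eq:norm}
 \sum_{rB+2i\equiv0\ (\mathrm{mod}\ E)}\binom mi^2a^{-(Q+1)i}=0 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
In~(1), $(Q+1)/2$ is prime to $q-1$, so $x\mapsto x^\lambda$ maps
$K^\times$ onto $\F_q^\times$. Now use Lemma~\ref{lem:basic}. For~(2),
apply \eqref{eq:hermite} to $m(Q+1)$. The index $i+Ql$, with $0\le i<Q$,
has coefficient $\binom mi\binom ml$. The congruence on this index implies
$i\equiv l\pmod{(Q+1)/2}$, so only $i=l$ contributes.
\end{proof}

\begin{proposition}\label{prop:quartic}
We have $e\ne4$.
\end{proposition}
\begin{proof}
Let $e=4$ and take $a\in K=\F_{q^2}$. Put $s_0=(-a)^h$, so that
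$s_0^2=s\ne1$. Multiplying $a$ by a generator of $\mu_{q+1}$ preserves $s$
and changes the sign of $s_0$. So \eqref{eq:first} holds for both
$\pm s_0$, which forces $r\equiv2\pmod h$. In particular $h\ge3$, as $r$
is odd. In \eqref{eq:norm} with $m=2q-2$, the indices are $h-2$, $q-1$ and
$3h-2=m-(h-2)$. Here $\binom m{q-1}=0$ and $\binom m{h-2}=\pm(h-1)\ne0$.
The two nonzero terms are equal, because $a^{2h(Q+1)}=s^2=1$: indeed
$s=s_0^2=-1$ by \eqref{eq:first}. They therefore cannot cancel.
\end{proof}

\subsection{A tiling of the circle}
In this subsection and the next, $u\ge3$ is odd. Put $P:=q^{u-1}$ and
$S:=\ell_{u-1}$, so that $E=P+S=qS+1$.

The next lemma is purely arithmetic. Its proof extends a map of slope $q$
on an arc to a monotone map of the circle, a familiar device in the study
of rotation sets (see, for example, \cite{BS94}). The underlying recursion
also occurs in \cite[Section~4]{NPYY26}, and the computation of
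\eqref{eq:digit} is adapted from \cite[Lemma~5.3]{TF26}.

\begin{lemma}\label{lem:arcs}
Let $0\le j<E$ be an integer, and put $x_k:=j\ell_k$ and
$i_k:=[-j-x_{k+1}]_E$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $[x_{k+1}-j]_E\ge q^k$ for $1\le k\le u-1$;
\item $i_k\ge E-2S$ and $\lfloor i_k/q^k\rfloor\equiv-1\pmod p$ for
$0\le k\le u-2$.
\end{enumerate}
Then $x_t\equiv S\pmod E$ for some $1\le t<u$.
\end{lemma}
\begin{proof}
The case $k=u-1$ of (a) gives $1\le j\le S$. On the circle
$\mathbb R/E\mathbb Z$ consider the arcs
\[
 I_k:=(x_k-q^{k-1},\,x_k]\qquad(1\le k\le u).
\]
Their lengths add up to $E$. We have $I_1=(j-1,j]$ and $I_u=(S,E]$, and
(a) says that $I_1$ meets no other arc. It is enough to show that all the
arcs are disjoint, for then they tile the circle and one of them ends at
$S$.

Let $\psi$ be the increasing homeomorphism of $\mathbb R$ that equals
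$qx+j$ on $[0,S]$, is affine on $[S,E]$, and satisfies
$\psi(x+E)=\psi(x)+E$. It acts bijectively on the circle, and
$\psi(I_u)=I_1$. We prove by induction on $n\le u-1$ that
\begin{equation}\label{eq:backward}
 \psi^{-k}(I_u)=I_{u-k}\qquad(0\le k\le n).
\end{equation}
Assume this for some $n$ with $0\le n\le u-2$. The arcs in
\eqref{eq:backward} then miss $I_1=\psi(I_u)$, and so
\begin{equation}\label{eq:disjoint}
 \psi^{\pm k}(I_u)\cap I_u=\varnothing\qquad(1\le k\le n+1).
\end{equation}
At the end of the induction, \eqref{eq:backward} for $n=u-1$ and
\eqref{eq:disjoint} for $n=u-2$ give the required disjointness.

\emph{The forward and backward orbits of $0$.} By \eqref{eq:disjoint}, for
$1\le k\le n+1$ we can write $\psi^k(0)=N_kE+y_k$ with $N_k\in\mathbb Z$
and $0<y_k\le S$. Apply $\psi^{-k}$ to $N_kE<\psi^k(0)<(N_k+1)E$. Together
with \eqref{eq:disjoint}, this shows that
$\psi^{-k}(0)=-(N_k+1)E+z_k$ with $0<z_k\le S$. So the same integers
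$\epsilon_k:=N_{k+1}-N_k$ govern both orbits: $y_1=j$, $qz_1=E-j$, and
\[
 y_{k+1}=qy_k+j-\epsilon_kE,\qquad z_k=qz_{k+1}+j-\epsilon_kE
 \qquad(1\le k\le n).
\]
Here $\epsilon_k\in\{0,1\}$, since $0<qy_k+j<2E$. Put $c:=qz_{n+1}$. By
\eqref{eq:backward}, $c+j\equiv\psi^{-n}(0)\equiv x_{u-n}\pmod E$, so $c$
is an integer. Solving the recursions gives
\[
 y_{n+1}=j\ell_{n+1}-E\sum_{k=1}^n\epsilon_kq^{n-k},\qquad
 cq^n=E\Bigl(1+\sum_{k=1}^n\epsilon_kq^k\Bigr)-j\ell_{n+1}.
\]

\emph{The integer $c$ is divisible by $p$.} Modulo $q^{n+1}$ we have
$\ell_{n+1}\equiv E$ and $(q^k-1)E\equiv-\ell_k$. Multiplying the second
formula by $1-q$ gives $j\equiv1+\sum\epsilon_kq^k-cq^n$. Since
$i_n=E-j-y_{n+1}$, the sum of the two formulas then yields
\begin{equation}\label{eq:digit}
 i_n\equiv2cq^n-1-\sum_{k=1}^n\epsilon_k(q^k-\ell_k+\ell_{n-k})
 \pmod{q^{n+1}}.
\end{equation}
The numbers $q^k-\ell_k+\ell_{n-k}$ are positive and add up to $q^n-1$.
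Hence $\lfloor i_n/q^n\rfloor\equiv2c-1\pmod q$, and (b) gives $p\mid c$.

\emph{The next arc.} By (b) with $k=u-n-2$, the class of $x_{u-n-1}$
modulo $E$ has a representative $x$ with $-j<x\le2S-j$. Thus
$|x-z_{n+1}|<2S$. As $qx+j\equiv x_{u-n}\equiv c+j\pmod E$, we have
$q(x-z_{n+1})=qx-c=gE$ for an integer $g$. Now $p\mid g$ and
$|g|<2qS/E<2$, so $z_{n+1}=x$. By \eqref{eq:disjoint}, the arc
$\psi^{-n-1}(I_u)$ lies in $(0,S]$, where $\psi$ has slope $q$. It
therefore has the same length and the same right endpoint as $I_{u-n-1}$.
This completes the induction.
\end{proof}

\begin{proposition}\label{prop:congruence}
There is an integer $t\ge1$ with $r\ell_t\equiv2\pmod E$.
\end{proposition}
\begin{proof}
As in \cite[Proposition~5.4]{TF26}, we look at power sums with at most two
terms. Let $m=(q-1)B$ be one of the numbers
\[
 q^k-1\quad(1\le k\le u-1),\qquad 2P-1-q^k\quad(0\le k\le u-2).
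\]
We claim that $\binom mi=0$ in $\F_p$ whenever $rB+2i\equiv0\pmod E$.
Since $E$ is odd and $m<2E$, at most two such $i$ lie in $[0,m]$.

\emph{The identity \eqref{eq:norm} holds for $m$.}
Lemma~\ref{lem:subfield} gives this unless $q=3$ and $m=2P-1-3^k$. In that
case $a^\lambda=s=-1$, and $m(Q+1)<3\lambda$. So the sum
\eqref{eq:hermite} for $m(Q+1)$ has at most three indices $i+Ql$. They
alternate between the types $i=l$ and $|i-l|=(Q+1)/2=E+1$, and their
powers of $a$ alternate in sign. Suppose that an index of the second type
has $\binom mi\binom ml\ne0$. The ternary digits of $m$ are $1$ in
positions $k$ and $u-1$, and $2$ elsewhere. Adding $E+1$ changes every
digit, so in each of those two positions $i$ and $l$ have the digits $0$
and $1$ in some order. As $\binom2t=(-1)^t$ in $\F_3$, we get
$\binom mi\binom ml=(-1)^{i+l-2}=1$. The index $l+Qi$ contributes an equal
term. Up to a unit the sum is then $2$ or $2-1$, and it does not vanish.
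So only $i=l$ contributes, and \eqref{eq:norm} holds.

\emph{Proof of the claim.} We must exclude two nonzero terms in
\eqref{eq:norm}. If $Q\equiv3\pmod4$, both would be squares in $K$,
because $a$ is a square in $L$, and they could not cancel. If
$Q\equiv1\pmod4$, take $a\in K$, and let $X_1,X_2$ be the two values of
$\binom mia^{-i}$. Then \eqref{eq:norm} says $X_1^2+X_2^2=0$, while
$\sum_{x\in K}F(x)^m=0$ says $X_1+X_2=0$. Hence $X_1=X_2=0$.

\emph{The hypotheses of Lemma~\ref{lem:arcs}.} Define $0\le j<E$ by
$r\equiv-2qj\pmod E$. The indices in the claim are then the
$i\equiv qjB\pmod E$. For $m=q^k-1$ this class is $x_{k+1}-j$, and
$\binom mi\ne0$ for all $0\le i\le m$. This gives~(a).

For $m=2P-1-q^k$ we have $B=2S-\ell_k$, and the class is that of $i_k$. By
Lucas' theorem, an integer $0\le i<2P$ has $\binom mi=0$ exactly when
$\lfloor i/q^k\rfloor\equiv-1\pmod p$. This cannot hold for both $i_k$ and
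$i_k+E$, since $\lfloor E/q^k\rfloor\equiv1\pmod p$ and the two quotients
differ by $1$ or $2$ modulo $p$. So it holds for $i_k$, and
$i_k+E\ge2P=2E-2S$. This is~(b).

The lemma gives $j\ell_t\equiv S$, whence
$r\ell_t\equiv-2qS\equiv2\pmod E$.
\end{proof}

\subsection{A collision}
Let $\kappa$ generate $\F_{q^2}^\times$, and put $b:=\kappa^{-r}$ and
$d:=\kappa^{-r-D}$, as in \cite[Lemma~5.8]{TF26}. Since $r$ is odd, $b$
and $d$ are nonsquares in $\F_{q^2}$. So they lie outside
$\F_q=K\cap\F_{q^2}$. Moreover $b\ne d$, and $b^q=d$ would give
$r\equiv2\pmod{q+1}$. Thus $b,b^q,d,d^q$ are distinct.

\begin{lemma}\label{lem:power}
For some $\xi\in K^\times$, the element $-a(b-\xi)/(d-\xi)$ is a $D$-th
power in $L$.
\end{lemma}
\begin{proof}
It suffices to find such a $\xi$ in $K$. It is then nonzero, because $b/d$
is a $D$-th power and $-a$ is not.

\emph{The case $u\ge5$.} Weil's bound states that
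$|\sum_{\xi\in K}\chi(X-\xi)|\le(\deg f-1)\sqrt Q$ for every nontrivial
Dirichlet character $\chi$ of $K[X]$ modulo $f$; see
\cite[Theorem~2.1]{Wan97}. Take $f=(X-b)(X-b^q)(X-d)(X-d^q)$, so that
$g\mapsto(g(b),g(d))$ identifies $K[X]/(f)$ with $L\times L$. Each
nontrivial character $\omega$ of $L^\times$ with $\omega^D=1$ gives a
nontrivial character $\chi(g)=\omega(g(b)/g(d))$. By orthogonality, the
number of suitable $\xi$ is at least $\bigl(Q-3(D-1)\sqrt Q\bigr)/D$. This
is positive, since $3(D-1)=6q-9\le q^2<\sqrt Q$.

\emph{The case $u=3$.} Suppose that there is no such $\xi$. In other
words, the norm $w$ of $(b-\xi)/(d-\xi)$ from $L$ to $\F_{q^2}$ never
satisfies $w^h=1/s$.

For $w\in\F_{q^2}^\times$, let $V_n(w)$ be the space of binary forms $g$
of degree $n$ over $\F_q$ with $g(b,1)=wg(d,1)$. A nonzero form of degree
at most three cannot vanish at both $b$ and $d$. Hence $\dim V_3(w)=2$,
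and the spaces $V_2(w)$ meet pairwise in $0$. So at most one $w$ has
$\dim V_2(w)\ge2$; call it \emph{special}. For $x\in\mathbf P^1(\F_q)$ put
$w_x:=(b-x)/(d-x)$, with $w_\infty=1$. Call a triple $(x,y,z)$ \emph{good}
if $(w_xw_yw_z)^h=1/s$.

We claim that for a good triple, one of $w_xw_y$, $w_xw_z$, $w_yw_z$ is
special. The three points are not all equal, or else $\xi=x$ would do
(with $x\ne\infty$ as $s\ne1$). The pencil $V_3(w_xw_yw_z)$ has no
irreducible member, since a root of one would serve as $\xi$. So each of
its $q+1$ members has a root in $\mathbf P^1(\F_q)$, and the member with
roots $x,y,z$ has at least two. Therefore two members share a root, and
then all do. If this root is $x$, say, dividing by the corresponding
linear form shows that $w_yw_z$ is special.

We finish with the choice of triples from \cite[Proposition~5.5]{TF26}.
The element $\nu:=b^{q+1}=d^{q+1}$ is a nonsquare in $\F_q$, so
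$x':=\nu/x$ always differs from $x$. We have $w_{x'}=(b/d)w_x^q$ and
$(b/d)^h=1$. Thus $w_{x'}^h=w_x^h$ if $w_x$ is a square in $\F_{q^2}$, and
$w_{x'}^h=-w_x^h$ otherwise. The substitution $g(X,Y)\mapsto g(\nu Y,X)$
carries $V_2(w)$ to $V_2((b/d)^2w^q)$. A special $w$ therefore satisfies
$w^{q-1}=(d/b)^2$, and so it is a square.

The rational function $x\mapsto w_x^{q+1}$ has degree two, so it takes
more than half of the values in $\F_q^\times$. Hence some $w_z$ is a
nonsquare, and there are $x,y$ with $(w_xw_yw_z)^{q+1}=s^{-2}$. After
replacing $z$ by $z'$ if necessary, $(x,y,z)$ is good. The product
$w_xw_yw_z$ is a square, so we may assume that $w_x$ is a square and $w_y$
is not. By the claim, $w:=w_yw_z$ is special. Some nonzero member of
$V_2(w)$ vanishes at $x$, so $w=w_xw_v$ for some $v$. The triple
$(x',x',v)$ is good, and $w_{x'}w_v\ne w$. The claim now gives
$w_{x'}^2=w$. But then $(x',x',x')$ is good, which we saw to be impossible.
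\end{proof}

\subsection{Proof of nonexistence}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Take a counterexample with $e=2u$ minimal. Proposition~\ref{prop:quartic}
excludes $u=2$, and Lemma~\ref{lem:subfield}(1) then excludes every even
$u$. So $u\ge3$ is odd. By Proposition~\ref{prop:congruence}, $r$ is prime
to $E$, hence to $Q-1$, and $r+D\equiv rq^t\pmod{Q-1}$. Adding $u$ to $t$
if necessary, we may take $t$ even.

Choose $\xi$ as in Lemma~\ref{lem:power} and write $\xi=c^r$ with
$c\in K^\times$. Then $c^{r+D}=\xi^{q^t}$ and $d^{q^t}=d$. For $x\ne0$,
the equation $F(\kappa cx)=F(x)$ therefore reads
\[
 x^D=-a\cdot\frac db\cdot\frac{b-\xi}{(d-\xi)^{q^t}}.
\]
The right side is a nonzero $D$-th power, because $d/b=\kappa^{-D}$ and
$q^t\equiv1\pmod D$. So the equation has a solution in $L^\times$. As
$\kappa\notin K$, we have $\kappa c\ne1$, and $F$ is not injective.
\end{proof}

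\section{The complete classification}\label{sec:complete}

We use the following theorem (\cite[Theorem~1.1]{Fan26}; see also
\cite{NPYY26}). For any prime power $q$, any $e\ge2$ and any
$a\in\F_{q^e}^\times$, the binomial $X^r(X^{q-1}+a)$ permutes $\F_{q^e}$
exactly when $\gcd(r,q-1)=1$, $(-a)^{\ell_e}\ne1$, and
$r\ell_u\equiv1\pmod{\ell_e}$ for some $1\le u<e$ prime to $e$.

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
If $a=0$ or $e=1$, then $F_{r,a}$ acts as $X^{r+2(q-1)}$ or as $(1+a)X^r$,
which gives (1) and~(2). Let $a\ne0$ and $e\ge2$. If $q$ is odd and $e$ is
even, Theorems~\ref{thm:higher} and~\ref{thm:quadratic} leave
exactly~(4). Otherwise $\ell_e$ is odd, and there is a positive integer
$t$ prime to $q^e-1$ with $2t\equiv1\pmod{\ell_e}$. Then $X^t$ is a
permutation, and $F_{r,a}(X^t)$ acts as $X^{rt}(X^{q-1}+a)$. The quoted
theorem gives~(3).
\end{proof}

\end{document}
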